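\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\ws}{w^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The exact limits of learning semilinear PDEs from noisy data}
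\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we determine which partial differential equations can be told apart from noisy samples of one solution, when neither the noise covariance nor a bound on the derivatives of the solution is known. Messenger and Bortz showed that weak-form equation learning (WSINDy) produces spurious terms above a critical noise level. We prove that for wave and dispersive equations no method can rule these terms out: the noisy data are a limit in law of noise-free data from exact smooth solutions of the spurious equation. More generally, for a class of semilinear systems that includes the parabolic, wave, Schr\"odinger and Korteweg--de Vries families, we compute the set of equations that no test can refute at any sample size. It consists of the Gaussian deconvolutions of the true equation whose covariance lies below the noise covariance and in a cone determined by the principal symbol. An explicit weak-form test refutes every other equation in the library. As a consequence, the critical noise level is a sharp barrier for the cubic Klein--Gordon, modified KdV and cubic Schr\"odinger equations. For parabolic systems, in contrast, all coefficients can be recovered at rate $n^{-1/2}$ at every noise level, uniformly over weak solutions. For scalar semilinear equations of first order in time and in one space dimension, the classification is complete.
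\end{abstract}

\section{Introduction}

\subsection{Overview}

Sparse equation learning \cite{BPK,RBPK} looks for the equation governing an observed field among linear combinations of library terms. Weak-form methods such as WSINDy \cite{MBpde} move the derivatives onto test functions, and they tolerate a great deal of noise. Messenger and Bortz \cite{MB} explained this robustness and located its limit. As the samples become dense, WSINDy converges to the deconvolution of the true equation by the noise law. A cubic term, for instance, acquires a spurious linear companion, which survives thresholding above a critical noise level. They also proved that, for a fixed piecewise smooth solution, a moving average filter restores consistency.

This leaves open whether the critical noise level belongs to the algorithm or to the problem. A filter treats everything below its width as noise. An experimenter who does not yet know the equation cannot take this for granted, since the solution itself may oscillate on those scales. We therefore ask what can be concluded from the data alone, with no prior knowledge of the noise level or of the smallest scale of the solution.

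The answer depends on the principal symbol. Let $\ws$ be the true equation and $\Sigma$ the covariance of the Gaussian noise. Let $H_S$ denote smoothing of the nonlinearities by a Gaussian of covariance $S$, and $H_{-S}$ its inverse. For the semilinear systems specified below, we prove that the equations which cannot be refuted are exactly
\begin{equation}\label{eq:I}
\cI=\{H_{-S}\ws:\ S\in\cC(\ws),\ S\preceq\Sigma\},
\end{equation}
where $\cC(\ws)$ is the cone of covariances of the free waves of the principal part. For a parabolic system $\cI$ is a single point. For a scalar wave or KdV-type equation, $\cI$ is the whole arc from the true equation to the limit of unfiltered WSINDy.

\subsection{Related work}

Existing guarantees for equation learning from noisy states concern particular algorithms. Some separate signal from noise through smoothness \cite{MB,HSHKM,KL1,KL2}. Others correct the library using the noise variance \cite{WD,PSI}, an idea that goes back to measurement error models \cite{Stef}. The identifiability results in \cite{SBBK,PB} treat exact data or bounded measurement errors. We are not aware of an earlier algorithm-independent description of the PDEs compatible with data whose noise level is unknown.

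The confounding of Gaussian noise with a Gaussian part of the signal is classical \cite{Rei,BM}, and structure in the signal can remove it \cite{GLL}. Here the only structure is an unknown nonlinear PDE, so the task is to decide which Gaussian fluctuations its exact solutions can carry. It is well known that oscillations can change an equation in the weak limit. Examples are the mass shift in the cubic Schr\"odinger equation \cite{Mol,CDS}, backreaction in general relativity \cite{HL}, and the generation of Young measures by Euler flows \cite{SW}.

Our proofs borrow several tools. Multiphase expansions in the Wiener algebra come from \cite{JMR,CDS}, and the right inverse in Appendix~\ref{app:corr} follows H\"ormander \cite[Chapter III]{Hor}. Lemma~\ref{lem:loc} is a quantitative form of the localization principle of compensated compactness \cite{Tar,Ger}. Our covariance estimator is a quadratic functional estimator in the manner of \cite{BR}, and Proposition~\ref{prop:bounded} uses moment matching as in \cite{WY}. What is new is the realization of independent Gaussian samples around an arbitrary smooth solution, and the exact characterization \eqref{eq:I}.

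\subsection{Summary of results}

\begin{enumerate}[label=(\Roman*)]
\item Gaussian noise with covariance in $\cC(\ws)$ is reproduced by exact smooth solutions of the deconvolved equation (Theorem~\ref{thm:real}).
\item No test has power beyond its level against an equation in $\cI$, whatever the sample size. A weak-form confidence set, valid over all weak solutions, eventually excludes every other equation (Theorems~\ref{thm:conf} and~\ref{thm:main}). This gives the exact critical noise level (Corollary~\ref{cor:crit}).
\item Unfiltered WSINDy estimates $H_{-\Sigma}\ws$ at rate $n^{-1/2}$, uniformly over well-conditioned weak solutions. If the principal part has no free waves, a correction estimates $\ws$ itself at that rate (Theorem~\ref{thm:rootn}).
\item We classify all scalar semilinear equations of first order in time in one space dimension (Theorem~\ref{thm:1d}). We also show that a uniform bound on the solution does not restore polynomial rates, and that parabolic equations are identifiable only because of a gap condition on the coefficients (Propositions~\ref{prop:bounded} and~\ref{prop:gap}).
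\end{enumerate}

\subsection{Outline}

Section~\ref{sec:prelim} contains definitions and assumptions. Section~\ref{sec:real} constructs the solutions that imitate noise, and Section~\ref{sec:conc} studies the statistics that detect everything else. Section~\ref{sec:id} combines the two, and Section~\ref{sec:ex} treats standard examples. The longer supporting proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Overview of the weak-form system}

Let $D=(0,T)\times\Omega\subset\R^{1+d}$ be bounded and open, with volume normalized to one. We write $z=(t,x)$ for points and $\xi=(\tau,\eta)$ for frequencies. Let $\cF$ be the span of the monomials on $\R^N$ of degree at most $p$, where $p\ge1$, together with $\cos(\omega\cdot y)$ and $\sin(\omega\cdot y)$ for finitely many $\omega\ne0$. Fix $k,M\ge1$. The candidate equations for $v:D\to\R^N$ are
\begin{equation}\label{eq:pde}
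\partial_t^kv=\sum_{|\alpha|\le M}\partial_x^\alpha f_\alpha(v),\qquad f_\alpha\in\cF^N,
\end{equation}
where constants in $f_\alpha$ are discarded when $\alpha\neq0$. We identify an equation with its coefficient vector $w$. No initial or boundary conditions are imposed. The data are
\begin{equation}\label{eq:data}
(z_i,Y_i)_{i=1}^n,\qquad Y_i=v(z_i)+\epsilon_i,
\end{equation}
where the $z_i$ are uniform on $D$, the $\epsilon_i$ are $N(0,\Sigma)$, and all are independent. Grids are discussed in Remark~\ref{rem:grid}.

Fix test functions $\psi_1,\dots,\psi_K\in C_c^\infty(D)$. Define a vector $b(v)$ and a matrix $G(v)$ by
\[
b(v)=\Big((-1)^k\int\partial_t^k\psi_l\,v\Big)_{l},\qquad
G(v)w=\Big(\sum_\alpha(-1)^{|\alpha|}\int\partial_x^\alpha\psi_l\,f_\alpha(v)\Big)_{l}.
\]
A weak solution of $w$ satisfies $b(v)=G(v)w$. The WSINDy system $(G_n,b_n)$ is obtained by replacing each integral $\int a(z)f(v)\,dz$ with $n^{-1}\sum_ia(z_i)f(Y_i)$.

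For a symmetric matrix $S$, define $H_S=\exp(\frac12\sum_{ij}S_{ij}\partial_{y_i}\partial_{y_j})$ on the finite-dimensional space $\cF$. Then $H_SH_{S'}=H_{S+S'}$. If $S\succeq0$, then $H_Sf(y)=\E f(y+Z_S)$, where $Z_S\sim N(0,S)$. We let $H_S$ act on $w$ through the $f_\alpha$. As in \cite{MB},
\begin{equation}\label{eq:mean}
\E b_n=b(v),\qquad \E G_n=G(v)H_\Sigma .
\end{equation}

\subsection{Refutable equations: definitions and notation}

Fix a constant $B$. A \emph{scenario} is a triple $(w,v,\Sigma)$ in which $\Sigma\succeq0$, $v$ solves $w$ in the sense of distributions, and
\begin{equation}\label{eq:moment}
\int_D\E\, e^{|v(z)+Z_\Sigma|}\,dz<B .
\end{equation}
This condition concerns only the size of the data. It implies $\int e^{|v|}<B$ and $\tr\Sigma\le2B$. Let $\cE(w)$ be the set of scenarios with equation $w$. The true scenario is $(\ws,u,\Sigma)$, and $\E_\star$ is expectation under it.

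A test is a measurable function $\varphi$ of the data with values in $[0,1]$, read as the probability of rejection. We call an equation $w$
\begin{itemize}
\item \emph{refutable} if there are tests $\varphi_n$ with $\sup_{\cE(w)}\E\varphi_n\to0$ and $\E_\star\varphi_n\to1$;
\item \emph{irrefutable} if $\E_\star\varphi\le\sup_{\cE(w)}\E\varphi$ for every $n$ and every test $\varphi$.
\end{itemize}
Against an irrefutable equation, no valid test does better than one that ignores the data.

\subsection{Waves that imitate noise}

To see the mechanism, let $u$ solve $\partial_t^2u=\Delta u-u^3$, and let the noise variance be $\sigma^2$. By \eqref{eq:mean}, WSINDy converges to
\[
\partial_t^2v=\Delta v-v^3+3\sigma^2v .
\]
Let $h$ be a sum of many small free waves of high frequency, with values distributed approximately as $N(0,\sigma^2)$. The average of $-(u+h)^3+3\sigma^2(u+h)$ over the oscillations is $-u^3$. So $u+h$ nearly solves the spurious equation, and its samples look like noisy samples of $u$. The heat operator has no such waves.

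In general, the \emph{order} $m$ of $w$ is the largest $|\alpha|$ with $f_\alpha\ne0$. We call $w$ \emph{semilinear} if $m\ge1$ and $f_\alpha(y)=L_\alpha y$ is linear whenever $|\alpha|=m$. In that case we set
\[
P(\partial)=\partial_t^k-\sum_{|\alpha|=m}L_\alpha\partial_x^\alpha,\qquad
\cA=\{\alpha:|\alpha|<m,\ f_\alpha\ne0\},\qquad \rho(\xi)=|\tau|^k+|\eta|^m .
\]
Both $P(i\xi)$ and $\rho(\xi)$ are multiplied by $r^m$ under the dilation $\xi\mapsto\xi(r):=(r^{m/k}\tau,r\eta)$.

For $\eps\ge0$, let $\cC_\eps(w)$ be the convex cone generated by $0$ and the matrices $\re(aa^*)$, where $a\in\Cx^N$ satisfies
\[
|P(i\xi)a|\le\eps\rho(\xi)|a|\quad\text{for some real }\xi\ne0 .
\]
If $w$ is not semilinear, let $\cC_\eps(w)$ be the cone of all positive semidefinite matrices. The \emph{wave covariance cone} is $\cC(w)=\cC_0(w)$. This completes the definition \eqref{eq:I} of $\cI$.

The map $H_S$ is invertible and fixes affine functions. It therefore preserves the order, semilinearity, $P$, $\cA$ and $\cC$.

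\subsection{Assumptions}

Each result states which of the following it uses.

\subsubsection{Regularity of the true solution}\label{as:reg}
The noise covariance $\Sigma$ is positive definite, and $u$ is the restriction to $D$ of a function in $C_c^\infty(\R^{1+d})$. This is needed only for irrefutability, which therefore holds even for the most regular data.

\subsubsection{Conditioning}\label{as:rank}
The matrix $G(u)$ has full column rank, as in \cite{MB}.

\subsubsection{Dominance of the principal part}\label{as:dom}
For a scalar or matrix polynomial $q$ on $\Cx^{1+d}$, let $\widetilde q(\zeta)=\sup_{|\theta|\le1}|q(\zeta+\theta)|$. This is comparable to $\sum_\gamma|\partial^\gamma q(\zeta)|$. We assume that $\ws$ is semilinear, and that $PQ=qI$ for a matrix polynomial $Q$ and a scalar polynomial $q\ne0$ such that, for some $C_0,\delta>0$,
\begin{equation}\label{eq:dom}
\widetilde{(\zeta^\alpha Q)}(\zeta)\le C_0(1+|\zeta|)^{-\delta}\,\widetilde q(\zeta)
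\qquad\text{for all }\alpha\in\cA,\ \ \zeta=(\lambda+i\tau,i\eta),\ \ \lambda\ge0 .
\end{equation}
Here $\zeta^\alpha$ involves only the spatial coordinates. In words, inverting $P$ locally gains more derivatives than the lower-order terms lose. Section~\ref{sec:ex} verifies \eqref{eq:dom} for the wave, Schr\"odinger and KdV families.

\subsubsection{Gap condition}\label{as:gap}
When many equations are tested at once, they range over a compact set $\cW$ whose elements have all nonzero entries at least $\beta>0$ in modulus. A single equation always satisfies this condition.

\section{Realization of noise by exact solutions}\label{sec:real}

For $s\in\R$, let $\A^s$ be the space of functions $F(z)=\int e^{i\xi\cdot z}\,d\widehat F(\xi)$, where $\widehat F$ is a finite complex measure and
\[
\nrm F_{\A^s}=\int(1+|\xi|)^s\,d|\widehat F|<\infty .
\]
For $s\ge0$ this is a unital Banach algebra. Entire functions, including those in $\cF$, act on it by power series and are Lipschitz on bounded sets. We have $\nrm F_\infty\le\nrm F_{\A^0}$. The space $\A^\infty=\bigcap_s\A^s$ consists of smooth functions, and it contains $C_c^\infty$ and all plane waves.

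The first lemma corrects an approximate solution whose error is small only in a negative norm. It is proved in Appendix~\ref{app:corr}.

\begin{lemm}\label{lem:corr}
Let $P$ be a real matrix polynomial and $\cA$ a finite set of spatial multi-indices that satisfy \eqref{eq:dom}. For every $K_0$ there are $c,C>0$ with the following property. Let $g_\alpha\in\cF^N$ have coefficients bounded by $K_0$. Let $U,e_\alpha\in\A^\infty$ be real, with $\nrm U_{\A^0}\le K_0$ and
\[
P(\partial)U=\sum_{\alpha\in\cA}\partial_x^\alpha\big(g_\alpha(U)-e_\alpha\big)\quad\text{in }D,
\qquad \mathsf e:=\sum_{\alpha\in\cA}\nrm{e_\alpha}_{\A^{-\delta}}\le c .
\]
Then there is a real $v\in\A^\infty$ with $\nrm{v-U}_{\A^0}\le C\mathsf e$ and
\begin{equation}\label{eq:g}
P(\partial)v=\sum_{\alpha\in\cA}\partial_x^\alpha g_\alpha(v)\quad\text{in }D .
\end{equation}
The constants depend on $P$ only through $C_0$, $\delta$ and $\deg q$.
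\end{lemm}

Next we add finitely many waves of fixed amplitude. Write $g\star\nu(y)=\int g(y+y')\,d\nu(y')$.

\begin{lemm}\label{lem:wave}
Assume \eqref{eq:dom}. Fix $a_1,\dots,a_J\in\Cx^N$, let $W(\theta)=\sum_j\re(a_je^{i\theta_j})$, and let $\nu$ be the law of $W(\theta)$ for uniform $\theta\in\mathbb T^J$. Suppose that a real $\bar u\in\A^\infty$ solves \eqref{eq:g} with $g_\alpha\star\nu$ in place of $g_\alpha$.

For every $\eps>0$ and every continuous $\Psi$ on $\overline D\times\R^N$, there are a finite set $\mathcal N\subset\mathbb Z^J\setminus\{0\}$ and a number $R$ with the following property. Suppose that real frequencies $\xi_j$ satisfy
\[
P(i\xi_j)a_j=0\ \text{ for all }j,\qquad \Big|\sum_j\ell_j\xi_j\Big|\ge R\ \text{ for all }\ell\in\mathcal N .
\]
Then for any phases $\theta_j$, the field $h(z)=W\big((\xi_j\cdot z+\theta_j)_j\big)$ satisfies:
\begin{enumerate}[label=(\roman*)]
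\item there is a smooth solution $v$ of \eqref{eq:g} with $\nrm{v-\bar u-h}_\infty\le\eps$;
\item $\big|\int_D\Psi(z,h(z))\,dz-\int_D\int\Psi(z,y)\,d\nu(y)\,dz\big|\le\eps$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $\theta\mapsto g_\alpha(\bar u+W(\theta))$ is smooth from $\mathbb T^J$ to $\A^0$. Its Fourier coefficients $c_{\alpha,\ell}$ therefore satisfy $\sum_\ell\nrm{c_{\alpha,\ell}}_{\A^0}<\infty$, and $c_{\alpha,0}=(g_\alpha\star\nu)(\bar u)$. They do not depend on the frequencies or phases.

Put $U=\bar u+h$. Its norm in $\A^0$ is bounded independently of the frequencies and phases. Since $P(\partial)h=0$, it satisfies the equation in Lemma~\ref{lem:corr} with $e_\alpha=g_\alpha(U)-c_{\alpha,0}\in\A^\infty$. Moreover,
\[
\nrm{e_\alpha}_{\A^{-\delta}}\le\sum_{\ell\ne0}\int\Big(1+\Big|\xi+\sum_j\ell_j\xi_j\Big|\Big)^{-\delta}d|\widehat c_{\alpha,\ell}|(\xi).
\]
Choose $\mathcal N$ so that the terms with $\ell\notin\mathcal N$ have a small sum. The remaining terms are small for large $R$, by dominated convergence. Lemma~\ref{lem:corr} now gives (i).

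For (ii), approximate $\Psi(z,W(\theta))$ uniformly by a trigonometric polynomial in $\theta$ whose coefficients are continuous in $z$. Then apply the Riemann--Lebesgue lemma, enlarging $\mathcal N$ and $R$ if necessary.
\end{proof}

\begin{thm}\label{thm:real}
Let Assumptions~\ref{as:reg} and~\ref{as:dom} hold, and let $S\in\cC(\ws)$. Let $\Psi$ be continuous on $\overline D\times\R^N$, with $|\Psi(z,y)|\le Ce^{|y|}$. Then there are random smooth fields $h_J$, events $E_J$ with $\Pb(E_J)\to1$, and numbers $\delta_J\to0$ such that:
\begin{enumerate}[label=(\roman*)]
\item on $E_J$ there is a smooth solution $v_J$ of $H_{-S}\ws$ with $\nrm{v_J-u-h_J}_\infty\le\delta_J$;
\item on $E_J$ we have $\big|\int_D\Psi(z,h_J(z))\,dz-\int_D\E\Psi(z,Z_S)\,dz\big|\le\delta_J$;
\item for every $n$ and almost every $(z_1,\dots,z_n)$, the vector $(h_J(z_i))_{i\le n}$ converges in law to $n$ independent copies of $Z_S$.
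\end{enumerate}
\end{thm}

\begin{proof}
Write $S$ as a finite sum $\frac12\sum_l\re(a_la_l^*)$, with $a_l\ne0$, $P(i\xi_l)a_l=0$ and $\xi_l=(\tau_l,\eta_l)\ne0$. We have $\eta_l\ne0$, because $P(i\tau,0)=(i\tau)^kI$. Define
\[
h_J(z)=\frac1{\sqrt J}\sum_{j=1}^J\sum_l\re\big(a_l\,e^{i(\xi_l(r_{jl})\cdot z+\theta_{jl})}\big).
\]
Here the $\theta_{jl}$ are uniform on $\mathbb T$, the $r_{jl}$ are uniform on $[\Lambda_J,2\Lambda_J]$, and all are independent. The numbers $\Lambda_J\ge J$ are chosen below.

The law $\nu_J$ of $h_J(z)$ depends on neither $z$ nor $\Lambda_J$. It converges to $N(0,S)$ by the central limit theorem. By Hoeffding's inequality, $\sup_J\int e^{2|y|}\,d\nu_J<\infty$.

\emph{Step 1: the mean field.} Let $f_\alpha$ be the nonlinearities of $\ws$, and put $g_\alpha=H_{-S}f_\alpha$. Then $g_\alpha\star\nu_J\to f_\alpha$ pointwise, and hence in the finite-dimensional space $\cF^N$. Apply Lemma~\ref{lem:corr} with $U=u$, the nonlinearities $g_\alpha\star\nu_J$, and $e_\alpha=(g_\alpha\star\nu_J-f_\alpha)(u)$. For large $J$ we obtain solutions $u_J\in\A^\infty$ of the averaged equation, with $\nrm{u_J-u}_\infty\to0$.

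\emph{Step 2: the waves.} Fix $J$, and apply Lemma~\ref{lem:wave} with $\bar u=u_J$ and $\eps=1/J$. Let $E_J$ be the event that the frequencies $\xi_l(r_{jl})$ satisfy its finitely many separation conditions.

Consider an integer combination of these frequencies in which $\xi_l(r_{jl})$ has a nonzero coefficient. Condition on all variables except $r_{jl}$. The spatial part of the combination then has length below $R$ with probability at most $2R/(\Lambda_J|\eta_l|)$. So we can choose $\Lambda_J$ with $\Pb(E_J)\ge1-1/J$. This proves (i). It also proves (ii), since $\int\Psi(z,\cdot)\,d\nu_J\to\E\Psi(z,Z_S)$ boundedly.

\emph{Step 3: independence.} Suppose that
\begin{equation}\label{eq:nonres}
r\mapsto\xi_l(r)\cdot(z_i-z_{i'})\quad\text{is not identically zero, for all $l$ and all $i\ne i'$.}
\end{equation}
This holds for almost every configuration. Each function in \eqref{eq:nonres} is a combination of at most two positive powers of $r$. One integration by parts therefore gives $\E\exp\big(i\xi_l(r_{1l})\cdot(z_i-z_{i'})\big)\to0$ as $\Lambda_J\to\infty$. Hence the covariance of $h_J(z_i)$ and $h_J(z_{i'})$ tends to zero, while each has covariance $S$.

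The vector $(h_J(z_i))_i$ is $J^{-1/2}$ times a sum of $J$ independent, centered, uniformly bounded vectors. The Lindeberg--Feller theorem gives (iii).
\end{proof}

\begin{rmrk}
If $\Sigma\in\cC(\ws)$, we may take $S=\Sigma$. The noisy samples of $u$ are then a limit in law of \emph{noise-free} samples of smooth solutions of $H_{-\Sigma}\ws$. This is the spurious equation found by WSINDy.
\end{rmrk}

\section{Concentration of the weak-form statistics}\label{sec:conc}

We need one statistic besides $(G_n,b_n)$. Fix a real $\chi\in C_c^\infty(D)$ with $\int\chi^2=1$. Fix an even function $\mu\in C_c^\infty(\R^{1+d})$ with $0\le\mu\le1$ and $\mu=1$ on the unit ball. Let $K_R$ be the convolution kernel with Fourier multiplier $\mu(\xi/R)$, and take $R=n^{1/(1+d)}$. Define
\[
\widehat\Sigma_n=\frac1n\sum_i\chi(z_i)^2Y_iY_i^T-\frac1{n(n-1)}\sum_{i\ne j}\chi(z_i)\chi(z_j)K_R(z_i-z_j)Y_iY_j^T .
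\]
Put $V=\chi v$, and let $\widehat V$ now denote its unitary Fourier transform. By Plancherel's theorem,
\begin{equation}\label{eq:Sn}
\E\widehat\Sigma_n=\Sigma+S_n(v),\qquad S_n(v)=\int\big(1-\mu(\xi/R)\big)\re\big(\widehat V\widehat V^*\big)\,d\xi\succeq0 .
\end{equation}
Thus $\widehat\Sigma_n$ measures the noise together with the unresolved part of the solution.

\begin{lemm}\label{lem:var}
Uniformly over all scenarios, every entry of $G_n$, $b_n$ and $\widehat\Sigma_n$ has variance at most $C/n$.
\end{lemm}

\begin{proof}
By \eqref{eq:moment}, all moments of $Y_1$ are uniformly bounded. This handles the averages of independent terms.

For the double sum, put $F=\chi^2(|v|^2+\tr\Sigma)$. Hoeffding's variance formula for $U$-statistics and Young's inequality bound the variance by
\[
\frac Cn\int F\,|K_R*V|^2+\frac C{n^2}\int F\,(K_R^2*F)
\le\frac Cn\nrm F_2\nrm{K_R}_1^2\nrm V_4^2+\frac C{n^2}\nrm F_2^2\nrm{K_R}_2^2 .
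\]
Finally, $\nrm{K_R}_1\le C$ and $\nrm{K_R}_2^2=CR^{1+d}=Cn$.
\end{proof}

\begin{lemm}\label{lem:cone}
The cones $\cC_\eps(w)$ are closed. More generally, suppose that $w_j\to w$, all with the same support, and that $\eps_j\to\eps$, $S_j\in\cC_{\eps_j}(w_j)$ and $S_j\to S$. Then $S\in\cC_\eps(w)$.
\end{lemm}

\begin{proof}
The support determines the order and whether the equation is semilinear. Only the semilinear case needs proof.

By Carath\'eodory's theorem, $S_j=\sum_{l\le N^2}t_{jl}\re(a_{jl}a_{jl}^*)$, with $|a_{jl}|=1$, $t_{jl}\ge0$ and $\sum_lt_{jl}=\tr S_j$. After dilation, the associated frequencies lie in the compact set $\{\rho=1\}$. Pass to a subsequence along which all these quantities converge.
\end{proof}

The next lemma says that the equation itself confines the unresolved part of every solution.

\begin{lemm}\label{lem:loc}
Let $\gamma=1/\max(k,M)$. Uniformly over scenarios with $w$ in a bounded set, and for $R\ge2$, the following hold.
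\begin{enumerate}[label=(\roman*)]
\item For all $\eps>0$, we have $\dist\big(S_n(v),\cC_\eps(w)\big)\le C\eps^{-2}R^{-2\gamma}$.
\item Suppose that $w$ is semilinear and that, for some $\kappa>0$,
\begin{equation}\label{eq:nowaves}
|P(i\xi)a|\ge\kappa\rho(\xi)|a|\qquad\text{for all real $\xi$ and all }a\in\Cx^N .
\end{equation}
Then $|S_n(v)|\le C_\kappa n^{-1/2}$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $w$ is not semilinear, (i) follows from \eqref{eq:Sn}. Otherwise, commuting $\chi$ with the derivatives in \eqref{eq:pde} gives
\begin{equation}\label{eq:comm}
P(\partial)V=\sum_{|\alpha|<m}\partial_x^\alpha F_\alpha+\sum_{j<k}\partial_t^jF_j' .
\end{equation}
Each $F_\alpha$ and $F_j'$ is a linear combination of products of a derivative of $\chi$ with $v$ or with some $f_{\alpha'}(v)$. These functions are uniformly bounded in $L^2$.

For $|\xi|\ge2$ we have $\rho(\xi)\ge|\xi|/\sqrt2$, and the symbols on the right of \eqref{eq:comm} are at most $\rho^{1-\gamma}$. Hence
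\begin{equation}\label{eq:symbol}
|P(i\xi)\widehat V(\xi)|\le C\rho(\xi)|\xi|^{-\gamma}\Gamma(\xi),\qquad
\Gamma=\sum|\widehat F_\alpha|+\sum|\widehat F'_j|,\qquad\nrm\Gamma_2\le C .
\end{equation}

Split the integral \eqref{eq:Sn} in two. Where $|P\widehat V|\le\eps\rho|\widehat V|$, the integrand lies in the closed convex cone $\cC_\eps(w)$, and so does its integral. Elsewhere, $|\widehat V|\le C\eps^{-1}R^{-\gamma}\Gamma$ on the support of the integrand. This proves (i). Part (ii) is proved in Appendix~\ref{app:reg}.
\end{proof}

By compactness, \eqref{eq:nowaves} holds for some $\kappa>0$ exactly when $\cC(w)=\{0\}$. This includes all parabolic systems.

\section{Identifiability}\label{sec:id}

\subsection{The set of irrefutable equations}

Let $\eps_n=1/\log n$. Define $\widehat\cI_n$ as the set of $w\in\cW$ for which some $\Sigma'\succeq0$ with $\tr\Sigma'\le2B$ satisfies
\begin{equation}\label{eq:conf}
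|b_n-G_nH_{-\Sigma'}w|\le\eps_n,\qquad \dist\big(\widehat\Sigma_n-\Sigma',\cC_{\eps_n}(w)\big)\le\eps_n .
\end{equation}
The first condition is the weak form, corrected for a noise covariance $\Sigma'$. The second requires the remaining fine-scale variance to be carried by waves of $w$. These conditions are closed by Lemma~\ref{lem:cone}, so the events below are measurable.

The next theorem applies to all equations \eqref{eq:pde}, semilinear or not, and assumes no regularity.

\begin{thm}\label{thm:conf}
Let $\cW$ satisfy Assumption~\ref{as:gap}.
\begin{enumerate}[label=(\roman*)]
\item $\sup_{w\in\cW}\sup_{\cE(w)}\Pb(w\notin\widehat\cI_n)\le C(\log n)^2/n$.
\item Under Assumption~\ref{as:rank}, $\Pb_\star(\widehat\cI_n\subset O)\to1$ for every open set $O\supset\cI\cap\cW$. In particular, if $\cI\cap\cW$ is empty, then $\widehat\cI_n$ is empty with probability tending to one.
\end{enumerate}
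\end{thm}

\begin{proof}
For (i), take $\Sigma'$ to be the noise covariance of the scenario. By \eqref{eq:mean}, the vector $b_n-G_nH_{-\Sigma'}w$ has mean zero. By \eqref{eq:Sn} and Lemma~\ref{lem:loc}(i), the matrix $\E\widehat\Sigma_n-\Sigma'$ is within $o(\eps_n)$ of $\cC_{\eps_n}(w)$, uniformly. Lemma~\ref{lem:var} and Chebyshev's inequality give the bound.

For (ii), note that $S_n(u)\to0$, because $\chi u$ is a fixed function in $L^2$. Hence
\[
(G_n,b_n,\widehat\Sigma_n)\to\big(G(u)H_\Sigma,\ G(u)\ws,\ \Sigma\big)
\]
in probability. Passing to subsequences, we may assume that the convergence is almost sure.

Suppose that $w_n\in\widehat\cI_n\setminus O$ for infinitely many $n$, with corresponding matrices $\Sigma'_n$. Along a further subsequence, $w_n\to w\in\cW\setminus O$ and $\Sigma_n'\to\Sigma'\succeq0$. Put $S=\Sigma-\Sigma'$, so that $S\preceq\Sigma$.

The first condition in \eqref{eq:conf} gives $G(u)\ws=G(u)H_Sw$, and so $w=H_{-S}\ws$. By the gap condition, $w_n$ and $w$ eventually have the same support. The second condition and Lemma~\ref{lem:cone} then give $S\in\cC(w)=\cC(\ws)$. Thus $w\in\cI\cap\cW\subset O$, a contradiction.
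\end{proof}

Our main theorem shows that this confidence set excludes everything that can be excluded.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{as:reg} and~\ref{as:rank} hold. Suppose that either $\cC(\ws)=\{0\}$ or Assumption~\ref{as:dom} holds. Then every equation in
\[
\cI=\{H_{-S}\ws:\ S\in\cC(\ws),\ S\preceq\Sigma\}
\]
is irrefutable, and every other equation of the form \eqref{eq:pde} is refutable.

The first assertion does not need Assumption~\ref{as:rank}. It remains true if $\cE(w)$ is restricted to smooth solutions.
\end{thm}

\begin{proof}
If $w\notin\cI$, apply Theorem~\ref{thm:conf} with $\cW=\{w\}$, and reject when $\widehat\cI_n$ is empty.

Now let $w=H_{-S}\ws\in\cI$. The case $S=0$ is trivial, so suppose that Assumption~\ref{as:dom} holds. Fix $n$ and a test $\varphi$. Choose $\eps>0$ so small that $(\ws,u,\Sigma+\eps I)$ still satisfies \eqref{eq:moment}, and put $\Sigma'=\Sigma-S+\eps I\succ0$.

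Apply Theorem~\ref{thm:real} with $\Psi(z,y)=\E e^{|u(z)+y+Z_{\Sigma'}|}$. On $E_J$,
\[
\int\E e^{|v_J+Z_{\Sigma'}|}\le e^{\delta_J}\Big(\int\E e^{|u+Z_{\Sigma+\eps I}|}+\delta_J\Big).
\]
The right side is below $B$ for large $J$, so $(w,v_J,\Sigma')\in\cE(w)$.

For $\mathbf z\in D^n$ and $\mathbf y\in(\R^N)^n$, let $\Phi(\mathbf z,\mathbf y)$ be the expectation of $\varphi$ when independent $N(0,\Sigma')$ errors are added to $\mathbf y$. Since $\Sigma'\succ0$, the function $\Phi$ is Lipschitz in $\mathbf y$, uniformly in $\mathbf z$. On $E_J$ we therefore have
\[
\sup_{\cE(w)}\E\varphi\ \ge\ \int_{D^n}\Phi\big(\mathbf z,(u(z_i)+h_J(z_i))_i\big)\,d\mathbf z-C\delta_J .
\]
Multiply by the indicator of $E_J$, average over $h_J$, and let $J\to\infty$. By Theorem~\ref{thm:real}(iii) and bounded convergence, the right side tends to the expectation of $\varphi$ under $(\ws,u,\Sigma+\eps I)$.

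Finally, let $\eps\to0$. Since $\Sigma\succ0$, the data law converges in total variation, and this expectation tends to $\E_\star\varphi$.
\end{proof}

For $0<\beta\le1$, let $\cW_0$ be the set of equations whose nonzero entries have modulus in $[\beta,1/\beta]$ and whose support differs from that of $\ws$. We say that the support can be \emph{certified} if there are tests with $\sup_{w\in\cW_0}\sup_{\cE(w)}\E\varphi_n\to0$ and $\E_\star\varphi_n\to1$.

\begin{corr}\label{cor:crit}
Under the hypotheses of Theorem~\ref{thm:main}, let $\Sigma=\sigma^2I$, and define
\[
\sigma_c^2=\min\{\nrm S_{\mathrm{op}}:\ S\in\cC(\ws),\ H_{-S}\ws\in\cW_0\},\qquad\min\emptyset=\infty .
\]
If $\sigma<\sigma_c$, the support can be certified. If $\sigma\ge\sigma_c$, an equation with the wrong support is irrefutable.
\end{corr}

\begin{proof}
The minimum is taken over a closed set, and $\cI$ meets $\cW_0$ exactly when $\sigma\ge\sigma_c$. If they are disjoint, apply Theorem~\ref{thm:conf} with $\cW=\cW_0$. Otherwise apply Theorem~\ref{thm:main}.
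\end{proof}

\begin{rmrk}
Theorem~\ref{thm:main} does not contradict the consistency of filtered WSINDy \cite{MB}, which concerns one fixed solution. It shows that no sample size is sufficient for all solutions.

For example, let $w\in\cI\setminus\{\ws\}$. Suppose that an estimator is within $|w-\ws|/2$ of $\ws$ with probability above $0.99$ under the true scenario. Then, at the same sample size, it misses $w$ by at least $|w-\ws|/2$ with probability above $0.99$ on some smooth solution of $w$. Likewise, a confidence set with coverage $0.95$ over all scenarios contains each $w\in\cI$ with $\Pb_\star$-probability at least $0.95$.
\end{rmrk}

\begin{rmrk}\label{rem:grid}
The proof of irrefutability works for any sampling design that satisfies \eqref{eq:nonres} almost surely. For the KdV and Schr\"odinger families with $d=1$, we have $m\ne k$ and $\tau_l,\eta_l\ne0$. Condition \eqref{eq:nonres} then holds for every set of distinct points, including the uniform grids of \cite{MB}. Our positive results use random points to avoid aliasing.
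\end{rmrk}

\subsection{Recovery at the parametric rate}

Let $\widehat w_n=G_n^\dagger b_n$ be the unfiltered WSINDy least squares solution.

\begin{thm}\label{thm:rootn}
Fix $\kappa>0$, and consider all scenarios $(w,v,\Sigma)$ in which the least singular value of $G(v)$ is at least $\kappa$. Uniformly over these scenarios, for $n\ge2$ and $0<t\le1$:
\begin{enumerate}[label=(\roman*)]
\item $\Pb(|\widehat w_n-H_{-\Sigma}w|>t)\le C/(nt^2)$;
\item if $w$ is semilinear and satisfies \eqref{eq:nowaves}, then $\Pb(|H_{\widehat\Sigma_n}\widehat w_n-w|>t)\le C/(nt^2)$.
\end{enumerate}
In case (ii), thresholding $H_{\widehat\Sigma_n}\widehat w_n$ at $\beta/2$ recovers the support with probability $1-O(1/n)$, provided the nonzero entries of $w$ are at least $\beta$ in modulus.
\end{thm}

\begin{proof}
We have $|w|\le|b(v)|/\kappa\le C$. Since $\Sigma$ is bounded, the least singular value of $\E G_n=G(v)H_\Sigma$ is bounded below. By Lemma~\ref{lem:var}, the same is true of $G_n$ outside an event of probability $C/n$. Off that event,
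\[
\widehat w_n-H_{-\Sigma}w=G_n^\dagger\big(b_n-G_nH_{-\Sigma}w\big).
\]
The vector in parentheses has mean zero and variance $O(1/n)$. This proves (i).

Under \eqref{eq:nowaves}, Lemmas~\ref{lem:var} and~\ref{lem:loc}(ii) give $\E|\widehat\Sigma_n-\Sigma|^2\le C/n$. The map $(S,w)\mapsto H_Sw$ is locally Lipschitz, so (ii) follows.
\end{proof}

\begin{rmrk}
For a scalar equation with free waves that satisfies the hypotheses of Theorem~\ref{thm:main}, the set $\cI$ is the arc $\{H_{-s}\ws:0\le s\le\sigma^2\}$. No method can distinguish points of this arc. Every smooth function of $w$ that is invariant under the maps $H_s$ is estimated at rate $n^{-1/2}$ by evaluating it at $\widehat w_n$. In this sense unfiltered WSINDy already finds the equation as precisely as the data allow.
\end{rmrk}

\subsection{Sharpness of the hypotheses}

The three results in this subsection are proved in Appendix~\ref{app:sharp}. The first settles the scalar case in one space dimension without Assumption~\ref{as:dom}, and shows that this assumption cannot simply be dropped.

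\begin{thm}\label{thm:1d}
Let $N=d=k=1$, and let $\ws$ be any semilinear equation, of order $m$. Let Assumptions~\ref{as:reg} and~\ref{as:rank} hold, with $\Sigma=\sigma^2$.
\begin{enumerate}[label=(\roman*)]
\item If $m$ is odd and $f_{m-1}$ is constant, the equations $H_{-s}\ws$ with $0\le s\le\sigma^2$ are irrefutable, and all others are refutable.
\item In every other case, every equation $w\ne\ws$ is refutable.
\end{enumerate}
\end{thm}

The solutions in Theorem~\ref{thm:real} have uniformly bounded exponential moments, but they are not uniformly bounded. A uniform bound helps very little.

\begin{prop}\label{prop:bounded}
Let $N=1$, let $\cF$ consist of polynomials, and let Assumptions~\ref{as:reg} and~\ref{as:dom} hold. Suppose that $\cC(\ws)\ne\{0\}$ and that $H_s\ws\ne\ws$ for some $s$. For every $\vartheta>0$ there is $c>0$ such that, for all large $n$ and every estimator $\widehat w$,
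\[
\sup\ \Pb\big(|\widehat w-w|\ge cn^{-\vartheta}\big)\ge\tfrac13 .
\]
The supremum is over scenarios $(w,v,\Sigma')$ with $v$ smooth and $\nrm{v-u}_\infty\le1$.
\end{prop}

Finally, the gap condition in Theorem~\ref{thm:conf} is necessary. Without it, an arbitrarily small dispersive term lets a parabolic equation carry waves.

\begin{prop}\label{prop:gap}
Let $N=d=k=1$ and $M\ge5$. Let $\ws$ be the equation $\partial_tu=c_2\partial_x^2u+\partial_xf_1(u)+f_0(u)$ with $c_2>0$, and let Assumption~\ref{as:reg} hold with $\Sigma=\sigma^2$. Fix $0\le s\le\sigma^2$, and let $w_\eps$ be $H_{-s}\ws$ with the term $\eps\partial_x^5v$ added. Then, for every $n$ and every test $\varphi$,
\[
\E_\star\varphi\le\liminf_{\eps\downarrow0}\ \sup_{\cE(w_\eps)}\E\varphi .
\]
\end{prop}

\section{Examples}\label{sec:ex}

We verify Assumption~\ref{as:dom} for three families. Write $\zeta=(\zeta_0,\zeta')=(\lambda+i\tau,i\eta)$.

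\subsection{Wave equations}

Consider $\partial_t^2u=\Delta u+f_0(u)$, for any $N$. Take $Q=I$ and $q=\zeta_0^2-\zeta'\cdot\zeta'$. The first and second derivatives of $q$ give $\widetilde q\ge c(1+|\zeta|)$, so \eqref{eq:dom} holds with $\delta=1$. The cone $\cC$ consists of all positive semidefinite matrices.

\subsection{KdV-type equations}\label{ex:kdv}

Let $N=k=1$ and $P=\partial_t-\pi(\partial_x)$. Here $\pi$ is real and homogeneous of odd degree $m\ge3$, with $\nabla\pi(\eta)\ne0$ for real $\eta\ne0$. Allow any terms with $|\alpha|\le m-2$.

With $Q=1$ and $q=P$, we have $\widetilde q\ge c(1+|q|+|\eta|^{m-1})$. Since $|\zeta_0|\le|q|+C|\eta|^m$, it follows that $1+|\zeta|\le C\widetilde q^{\,m/(m-1)}$. Therefore
\[
\frac{(1+|\eta|)^{m-2}}{\widetilde q}\le C\widetilde q^{\,-1/(m-1)}\le C(1+|\zeta|)^{-1/m},
\]
which is \eqref{eq:dom}. Here $\cC=[0,\infty)$.

\subsection{Schr\"odinger equations}

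Consider $\partial_tu=\mathsf J\Delta u+f_0(u)$, where $N=2$ and $\mathsf J$ is rotation by a right angle. Take $Q=\zeta_0I+(\zeta'\cdot\zeta')\mathsf J$ and $q=\zeta_0^2+(\zeta'\cdot\zeta')^2$.

Then $\widetilde q\ge c(1+|q|+|\eta|^3)$ and $|\zeta_0|^2\le|q|+|\eta|^4$. So $\widetilde Q$ and $1+|\zeta|$ are both at most $C\widetilde q^{\,2/3}$, and \eqref{eq:dom} holds with $\delta=1/2$. The wave amplitudes are multiples of $(1,\pm i)$, so $\cC=\{sI:s\ge0\}$.

\subsection{Critical noise levels}

The table records Theorem~\ref{thm:main} and Corollary~\ref{cor:crit} for noise covariance $\sigma^2I$, under Assumptions~\ref{as:reg} and~\ref{as:rank}. The parameter $s$ ranges over $[0,\sigma^2]$.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
True equation & Irrefutable modifications & $\sigma_c^2$\\ \hline
$\partial_t^2u=\Delta u-u^3$ & add $3su$ & $\beta/3$\\
$\partial_tu=-\partial_x^3u-\partial_x(u^3)$ & add $3s\,\partial_xu$ & $\beta/3$\\
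$i\partial_tu=-\Delta u+|u|^2u$ & add $-4su$ & $\beta/4$\\
$\partial_t^2u=\Delta u-\sin u$ & multiply $\sin u$ by $e^{s/2}$ & $\infty$\\
$\partial_tu=-\partial_x^3u-\partial_x(u^2)$ & none & $\infty$\\
$\partial_tu=\Delta u+u-u^3$ & none & $\infty$\\
$\partial_tu=-\Delta^2u+\Delta(u^3-u)$ & none & $\infty$\\ \hline
\end{tabular}
\end{center}

The Klein--Gordon and Allen--Cahn equations in the first and sixth rows produce the same spurious term in WSINDy. The term can be refuted for Allen--Cahn but not for Klein--Gordon. By Theorem~\ref{thm:1d}, adding any nonzero viscosity to the modified KdV equation also makes its spurious term refutable.

\section{Discussion}

The bias of weak-form equation learning has two different meanings. For parabolic systems it is an artifact, and the equation itself justifies removing it. For wave and dispersive systems it reflects a real ambiguity, since each equation in $\cI$ explains the data equally well. We close with some consequences and limitations.

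\begin{enumerate}[label=(\Roman*)]
\item Removing the ambiguity requires extra information. One source is a bound on the derivatives of the solution, which filtering implicitly assumes. Another is the noise covariance, obtained by calibration or from repeated measurements at the same point. If $\Sigma$ is known, Theorem~\ref{thm:rootn}(i) shows that $H_\Sigma\widehat w_n$ converges at rate $n^{-1/2}$ for every equation in the library.
\item For quasilinear equations we prove only that equations outside $\cI$ are refutable. The same is true of semilinear systems with free waves that violate \eqref{eq:dom}, apart from those in Theorem~\ref{thm:1d}. This already identifies $\ws$ when it is invariant under all $H_S$, as for the inviscid Burgers equation. The exact answer in the remaining cases is open.
\item Irrefutability persists for any larger class of noise laws. Our positive results use Gaussian noise through \eqref{eq:mean}.
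\item We have not quantified how high the frequencies in Theorem~\ref{thm:real} must be for a given sample size, and we have not tested the confidence set \eqref{eq:conf} numerically.
\end{enumerate}

\appendix

\section{Correction of approximate solutions}\label{app:corr}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
\emph{Step 1: avoiding the zeros of $q$.} There are a finite set $\Theta$ in the unit ball of $\Cx^{1+d}$ and $c>0$ such that every polynomial $q_1$ of degree at most $\deg q$ satisfies
\begin{equation}\label{eq:circle}
\max_{\theta\in\Theta}\ \min_{|\omega|=1}|q_1(\omega\theta)|\ge c\,\widetilde{q_1}(0).
\end{equation}
To see this, take a finite subset of the ball on which no such nonzero polynomial vanishes identically. Let $\Theta$ consist of its multiples by $j/(1+\deg q)$, for $1\le j\le1+\deg q$. A nonzero polynomial in one variable of degree at most $\deg q$ has no zero on at least one of these $1+\deg q$ circles. So the left side of \eqref{eq:circle} is positive for $q_1\ne0$. It is also continuous and homogeneous in $q_1$, and compactness gives \eqref{eq:circle}.

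For each $\zeta$, let $\theta_\zeta$ be the first maximizer for $q_1=q(\zeta+\cdot)$. This choice is Borel measurable.

\emph{Step 2: a right inverse.} Fix a real $\chi_0\in C_c^\infty(\R^{1+d})$ equal to one near $\overline D$, and let $\lambda\ge0$. Write $\zeta=(\lambda,0)+i\xi$ and $Q_\alpha(\zeta)=\zeta^\alpha Q(\zeta)$. For $F\in\A^0$, define
\[
T_\alpha F(z)=\chi_0(z)\int\!\!\int_{|\omega|=1}e^{i\xi\cdot z+\omega\theta_\zeta\cdot z}\,
\frac{Q_\alpha(\zeta+\omega\theta_\zeta)}{q(\zeta+\omega\theta_\zeta)}\,\frac{|d\omega|}{2\pi}\,d\widehat F(\xi).
\]
Since $PQ=qI$, the mean value property in $\omega$ gives
\begin{equation}\label{eq:inverse}
P(\partial)\big(e^{\lambda t}T_\alpha F\big)=\partial_x^\alpha\big(e^{\lambda t}F\big)\quad\text{in }\mathcal D'(D).
\end{equation}

The functions $\chi_0e^{\omega\theta\cdot z}$, with $|\omega|=1$ and $\theta\in\Theta$, are uniformly bounded in every $\A^s$. By \eqref{eq:dom} and \eqref{eq:circle}, for $s\ge0$,
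\[
\nrm{T_\alpha F}_{\A^s}\le C_s\int(1+|\xi|)^s(1+|\zeta|)^{-\delta}\,d|\widehat F|,
\]
with $C_s$ independent of $\lambda$. In particular,
\begin{equation}\label{eq:T}
\nrm{T_\alpha F}_{\A^0}\le C(1+\lambda)^{-\delta}\nrm F_{\A^0},\qquad
\nrm{T_\alpha F}_{\A^s}\le C_s\nrm F_{\A^{s-\delta}} .
\end{equation}
Since $P$ is real, \eqref{eq:inverse} and \eqref{eq:T} also hold for $\re T_\alpha F$ when $F$ is real.

\emph{Step 3: a contraction.} Put $\phi_\pm=\chi_0e^{\pm\lambda t}$ and $\mathsf M_\alpha(r)=\int_0^1\nabla g_\alpha(U+\vartheta r)\,d\vartheta$. For real $y\in\A^0$, set
\[
\mathcal Ty=\sum_{\alpha\in\cA}\re T_\alpha\big[\mathsf M_\alpha(\phi_+y)\,y+\phi_-e_\alpha\big].
\]
Suppose that $y=\mathcal Ty$, and let $r=\phi_+y$. By \eqref{eq:inverse}, in $D$ we have
\[
P(\partial)r=\sum_{\alpha\in\cA}\partial_x^\alpha\big(g_\alpha(U+r)-g_\alpha(U)+e_\alpha\big).
\]
Hence $v=U+r$ solves \eqref{eq:g}.

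Work on the ball $\nrm y_{\A^0}\le1/\nrm{\phi_+}_{\A^0}$, where $\nrm{\phi_+y}_{\A^0}\le1$. On the unit ball, $\mathsf M_\alpha$ is bounded and Lipschitz, with constants that depend only on $K_0$. So $y\mapsto\mathsf M_\alpha(\phi_+y)y$ has a Lipschitz constant independent of $\lambda$. By the first bound in \eqref{eq:T}, we can fix $\lambda$ so that $\mathcal T$ has Lipschitz constant at most $1/2$.

For this $\lambda$, Peetre's inequality gives $\nrm{\phi_-e_\alpha}_{\A^{-\delta}}\le\nrm{\phi_-}_{\A^\delta}\nrm{e_\alpha}_{\A^{-\delta}}$. The second bound in \eqref{eq:T} then gives $\nrm{\mathcal T0}_{\A^0}\le C\mathsf e$. For small $\mathsf e$, the map $\mathcal T$ preserves the ball, and its fixed point satisfies $\nrm y_{\A^0}\le2C\mathsf e$.

Finally, if $y\in\A^s$, the bracket in the definition of $\mathcal Ty$ lies in $\A^s$. Then $y\in\A^{s+\delta}$ by \eqref{eq:T}. Hence $y\in\A^\infty$.
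\end{proof}

\section{Regularity in the absence of waves}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:loc}(ii)]
We show that $\nrm{\chi v}_{H^s}$ is uniformly bounded for every $s$ and every cutoff $\chi\in C_c^\infty(D)$. Taking $s=(1+d)/4$ in \eqref{eq:Sn} then gives $|S_n(v)|\le CR^{-2s}=Cn^{-1/2}$.

We first prove a composition estimate. Suppose that $V$ is bounded in $H^s$, where $s>0$, and in $L^q$ for every $2\le q<\infty$. We claim that $\chi f(V)$ is bounded in $H^{s'}$ for every $f\in\cF$ and $s'<s$.

For $r\ge1$, put $V_r=K_r*V$. Then $\nrm{V-V_r}_2\le Cr^{-s}$, and the derivatives of $V_r$ of order $l$ are $O(r^l)$ in each such $L^q$. We also have
\[
|f(y)-f(y')|\le C|y-y'|(1+|y|+|y'|)^p .
\]
Interpolation and H\"older's inequality therefore give $\nrm{\chi(f(V)-f(V_r))}_2\le Cr^{-s_1}$ for any $s_1<s$. The chain rule and H\"older's inequality give $\nrm{\chi f(V_r)}_{H^l}\le C_lr^l$ for every integer $l$.

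It follows that the $L^2$ norm of the Fourier transform of $\chi f(V)$, outside the ball of radius $r^{1+\eps}$, is at most $Cr^{-s_1}+C_lr^{-l\eps}$. Taking $s_1$ close to $s$, then $\eps$ small, and then $l$ large proves the claim.

Under \eqref{eq:nowaves}, estimate \eqref{eq:symbol} gives $|\widehat{\chi v}|\le C_\kappa|\xi|^{-\gamma}\Gamma$ for $|\xi|\ge2$. So $v$ is bounded in $H^\gamma_{\mathrm{loc}}$.

Suppose that $v$ is bounded in $H^s_{\mathrm{loc}}$, with $s\ge\gamma$. Apply the claim to $v$ multiplied by a larger cutoff; its $L^q$ norms are bounded by \eqref{eq:moment}. The functions $F_\alpha$ and $F_j'$ in \eqref{eq:comm} are then bounded in $H^{s-\gamma/2}$. Hence $v$ is bounded in $H^{s+\gamma/2}_{\mathrm{loc}}$, and induction completes the proof.
\end{proof}

\section{Proofs of the sharpness results}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Write $P=\partial_t-c_m\partial_x^m$. If $m$ is even, then $\cC(\ws)=\{0\}$. If $m\ge3$ is odd and $f_{m-1}$ is constant, Section~\ref{ex:kdv} applies. In both cases Theorem~\ref{thm:main} gives the result. If $m=1$ and $f_0$ is constant, then $\cI=\{\ws\}$, and Theorem~\ref{thm:conf} gives the result. It remains to treat odd $m$ with $f_{m-1}$ nonconstant.

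\emph{Step 1: a limiting Young measure.} Suppose that $w$ is not refutable. Then the true law of $(z_1,Y_1)$ lies in the weak closure of its laws under $\cE(w)$. Otherwise, finitely many bounded continuous functions would separate it from that set, and their empirical means would refute $w$.

Choose scenarios $(w,v_j,\sigma_j^2)$ whose laws converge to the true one. Along a subsequence, $\sigma_j\to\sigma'$, and the law of $(z_1,v_j(z_1))$ converges to some $dz\,\nu_z(dy)$. For almost every $z$ we have $\nu_z*N(0,\sigma'^2)=N(u(z),\sigma^2)$. Taking characteristic functions gives $\nu_z=N(u(z),s)$, with $s=\sigma^2-\sigma'^2\ge0$.

By \eqref{eq:moment}, the convergence extends to continuous functions of polynomial growth. Passing to the limit in the weak form shows that $u$ solves $H_sw$. So $w=H_{-s}\ws$, by Assumption~\ref{as:rank}. We show that $s=0$.

\emph{Step 2: an energy balance.} Put $g_\alpha=H_{-s}f_\alpha$, $y_j=v_j-u$ and $F_j=g_{m-1}(v_j)-f_{m-1}(u)$. Let $V_j=\chi y_j$, for any real $\chi\in C_c^\infty(D)$. Subtracting the two equations gives
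\begin{equation}\label{eq:balance}
P(\partial)V_j=\partial_x^{m-1}\big(\chi F_j-mc_m(\partial_x\chi)y_j\big)+(\partial_t\chi)y_j+\sum_{\alpha\le m-2}\partial_x^\alpha F_{\alpha,j},
\end{equation}
where $y_j$, $F_j$ and $F_{\alpha,j}$ are bounded in $L^2$.

For each $R$, we have $\int_{|\eta|\le R}|\widehat V_j|^2\to0$. On bounded sets this holds because $V_j$ tends weakly to zero and has fixed compact support. The region $|\eta|\le R$, $|\tau|\ge R'$ contributes $O(R'^{-2})$ for large $R'$, uniformly in $j$, by \eqref{eq:balance}.

Multiply the Fourier transform of \eqref{eq:balance} by $(1+\eta^2)^{-(m-1)/2}\,\overline{\widehat V_j}$, take real parts, and integrate. The left side vanishes, because $P(i\xi)$ is imaginary. On the right, only large $|\eta|$ contributes in the limit. We obtain
\[
\int\chi y_j\Big(\chi F_j-mc_m(\partial_x\chi)y_j+\mathbf 1_{m=1}(\partial_t\chi)y_j\Big)\to0 .
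\]

Now $y_j^2$ tends weakly to the constant $s$, and $\int\chi\,\partial_x\chi=\int\chi\,\partial_t\chi=0$. By Gaussian integration by parts, $y_jF_j$ tends weakly to $\E[Z_s\,g_{m-1}(u+Z_s)]=sf'_{m-1}(u)$. Thus $s\int\chi^2f_{m-1}'(u)=0$ for all $\chi$.

If $s>0$, the nonzero element $f'_{m-1}$ of $\cF$ vanishes along $u$. This contradicts Assumption~\ref{as:rank}. So $s=0$ and $w=\ws$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Write $\Sigma=\sigma^2$. Fix $J$ with $2J+1\ge p$ and $1/(J+1)\le\vartheta$. The map $a\mapsto(\sum_{j=1}^J a_j^{2l})_{l=1}^J$ is a local diffeomorphism at any point with distinct positive coordinates, by the Vandermonde determinant. So there are $a,a'\in\R^J$ whose power sums agree for $l=2,\dots,J$, and for which $s:=\frac12\sum_j(a_j^2-a_j'^2)>0$.

Let $\nu$ and $\nu'$ be the laws of $\eps\sum_ja_j\cos\theta_j$ and $\eps\sum_ja_j'\cos\theta_j$. Cumulants add under convolution, so $\nu$ and $\nu'*N(0,\eps^2s)$ have the same moments up to order $2J+1$.

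Averaging over a probability measure with finite moments is invertible on polynomials. Let $w$ and $w'$ be the equations whose averages under $\nu$ and $\nu'$ equal $\ws$. The moment identities give $w'=H_{\eps^2s}w$. Since $w\to\ws$ as $\eps\to0$, and $\ws$ is not invariant, we have $|w-w'|\ge c\eps^2$ for small $\eps$.

Choose a real $\xi\ne0$ with $P(i\xi)=0$. Apply Lemma~\ref{lem:wave} with $\bar u=u$ and the frequencies $\xi(\Lambda^j)$, $j=1,\dots,J$. As $\Lambda\to\infty$, every nontrivial integer combination of these frequencies tends to infinity. We obtain smooth solutions of $w$ and $w'$ within $O(\eps)$ of $u$. Give them noise variances $\sigma^2$ and $\sigma^2+\eps^2s$, respectively. For small $\eps$ these are scenarios.

As $\Lambda\to\infty$, the two data laws converge weakly to those of $n$ samples of $u$ with error laws
\[
\nu*N(0,\sigma^2)\qquad\text{and}\qquad\nu'*N(0,\eps^2s)*N(0,\sigma^2).
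\]
Their densities are dominated by a fixed integrable function, so the probability of every event converges as well.

Expand the translates of the $N(0,\sigma^2)$ density by Taylor's formula in $L^1$. The terms up to order $2J+1$ cancel, so the two error laws are within $C\eps^{2J+2}$ in total variation. Take $\eps=c'n^{-1/(2J+2)}$ with $c'$ small. The limiting data laws are then within $1/4$ in total variation. For large $\Lambda$, any estimator therefore has error at least $|w-w'|/2\ge c''n^{-1/(J+1)}$, with probability at least $1/3$, in one of the two scenarios.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $q=P_\eps=\partial_t-c_2\partial_x^2-\eps\partial_x^5$, with $0<\eps\le1$. At $\zeta=(\lambda+i\tau,i\eta)$ we have $\re q=\lambda+c_2\eta^2$, so $\widetilde q\ge c(1+\lambda+\eta^2)$. We also have $|\tau|\le|q|+|\eta|^5$. Hence
\[
1+|\zeta|\le C\widetilde q^{\,5/2},\qquad 1+|\eta|\le C\widetilde q^{\,1/2}.
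\]
So \eqref{eq:dom} holds with $Q=1$, $\cA=\{0,1\}$ and $\delta=1/5$, uniformly in $\eps$.

Apply Lemma~\ref{lem:corr} with $U=u$, $e_0=\eps\partial_x^5u$ and $e_1=0$. This gives smooth solutions $u_\eps$ of $\ws$ with the term $\eps\partial_x^5v$ added, and $\nrm{u_\eps-u}_\infty\le C\eps$. For small $\eps$, these form scenarios with noise variance $\sigma^2$. For fixed $n$, their data laws converge to the true one in total variation.

The perturbed equation has order five and is covered by Section~\ref{ex:kdv}. By Theorem~\ref{thm:main}, $w_\eps$ is irrefutable when the perturbed scenario is taken as the truth. Letting $\eps\downarrow0$ proves the claim.
\end{proof}

\end{document}
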